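\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcounter{abs}[section]
\renewcommand{\theabs}{(\thesection.\arabic{abs})}
\newcommand{\Abs}[1]{\par\bigskip\noindent\refstepcounter{abs}\textbf{\theabs\ #1}\ }
\newcommand{\abs}{\par\medskip\noindent}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{center}
{\Large\bf The Puig equivalence between $3$-blocks of the Janko group $J_4$\\[0.2em]
and the alternating group $\fA_8$: a short proof}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
\noindent
Koshitani, M\"uller and Noeske proved, with the help of a computer, that the
$3$-block of defect $2$ of $J_4$ is Puig equivalent to the principal $3$-block
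of $\fA_8$. We start from the same results of Koshitani, Kunugi and Waki and of
Okuyama, and replace the computations by a twist with a suitable linear
character.
\end{abstract}
\hrule

\section{Introduction}\label{intro}

Much of block theory is concerned with recovering a block from $p$-local data.
For abelian defect groups there is a precise prediction, due to Brou\'e
\cite{Bro} and refined by Rickard \cite{Ric}:

\Abs{Conjecture.}
Over an algebraically closed field of characteristic $p$, a block with abelian
defect groups is derived equivalent to its Brauer correspondent (Brou\'e), and
the equivalence can be chosen to be splendid (Rickard).

\abs
For principal blocks with defect group $C_3\times C_3$ this is a theorem of
Koshitani and Kunugi \cite{KK}. A non-principal block with this defect group can
sometimes be treated by comparing it with a principal block of another group,
see for instance \cite{KKW,KMNCo1}. To carry a splendid equivalence across, one
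wants the comparison to be a Puig equivalence.

\abs
Let $k$ be algebraically closed of characteristic $3$, let $A$ be the block of
$k[J_4]$ with defect group $C_3\times C_3$, and let $A'$ be the principal block
of $k[\fA_8]$. Koshitani, Kunugi and Waki found a Morita equivalence between $A$
and $A'$, and asked for a Puig equivalence \cite[Question 6.14]{KKW}. Koshitani,
M\"uller and Noeske \cite{KMN} supplied one. Their proof, the only one known to
us, constructs a chain $\fA_8<2^{11}{:}M_{24}<J_4$ and the local subgroups by
machine, and applies the Brauer construction to a permutation module of
dimension $173\,067\,389$. We prove their theorem without any of these steps:

\Abs{Theorem.}\label{main}
{\it The blocks $A$ and $A'$ are Puig equivalent, whichever isomorphism is used
to identify their defect groups.}

\abs
As explained in \cite{KMN}, this reduces Rickard's conjecture for $A$ to the
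known case of $A'$.

\Abs{Strategy.}
Both blocks are stably equivalent to the group algebra of $3^2{:}D_8$. On either
side, one simple module is sent to a uniserial module whose head is a linear
module $\lambda$, and the other four are sent to the four simple modules
different from $\lambda$. So the \emph{set} of the five images is determined by
$\lambda$. Twisting by a linear character leaves the defect group untouched, and
moves $\lambda$ wherever we please. Hence the two sets can be made equal, and a
theorem of Linckelmann completes the proof.

\abs
The general plan, including the use of twists and of Linckelmann's theorem, is
that of \cite{KKW,KMN}. What we change is the choice of the twist. In
\cite{KMN} it is used to match the smallest simple $A$-module with the trivial
$A'$-module. The non-simple images may then differ by an outer automorphism of
$3^2{:}D_8$, and the computation serves to decide whether they do. We use the
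twist to match the non-simple images, so that this question never arises.

\abs
Section \ref{stable} contains a general criterion for Puig equivalence. Section
\ref{setting} contains an elementary lemma, and the statements we take from
\cite{KKW,Oku}. These statements are also assumed in \cite[Section 4]{KMN}, and
we quote them as they are reported there; nothing first proved in \cite{KMN} is
used. The theorem is proved in Section \ref{twist}.

\Abs{Notation.}
Modules are finite-dimensional, and one-sided modules are right modules. We
write $V^\vee$ for the $k$-dual of $V$, and $V\mid V'$ if $V$ is isomorphic to a
direct summand of $V'$. A \emph{linear} module is a module of dimension $1$; we
identify it with the corresponding homomorphism to $k^\times$, which is trivial
on $3$-elements. The symbol $[V_1/V_2/V_3]$ stands for a uniserial module with
composition factors $V_1,V_2,V_3$, read from the head downwards.

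\section{Stable equivalences}\label{stable}

\Abs{Equivalences of blocks.}
Let $A$ and $A'$ be blocks of $kG$ and $kG'$, where in this section $G$ and $G'$
are arbitrary finite groups. An $A$-$A'$-bimodule $Y$ induces a \emph{stable
equivalence of Morita type} if it is projective on either side, and if
$Y\otimes_{A'}Y^\vee\cong A$ and $Y^\vee\otimes_AY\cong A'$ up to projective
bimodule summands. Such equivalences can be composed.

\abs
Suppose that defect groups of $A$ and $A'$ have been identified with one group
$P$. The blocks are \emph{Puig equivalent} if there is a Morita equivalence
between them induced by a bimodule $X$ with
$$ X\;\big|\;kG\otimes_{kP}kG'\cong\Ind_{\Delta P}^{G\times G'}(k),
   \qquad \Delta P:=\{(u,u);\,u\in P\}. $$
By a theorem of Puig and Scott \cite[Theorem 4.1]{Lin01}, this holds if and only
if they have source algebras which are isomorphic as interior $P$-algebras.

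\Abs{Theorem: Linckelmann \cite[Theorem 2.1]{Lin96}.}\label{lin}
{\it Let $A$ and $A'$ have positive defect, and let $Y$ induce a stable
equivalence of Morita type between them.

\abs{\bf a)} The bimodule $Y$ is the direct sum of a projective bimodule and an
indecomposable bimodule $X$, which again induces such an equivalence.

\abs{\bf b)} For every simple $A$-module $S$, the module $S\otimes_AX$ is
indecomposable and non-projective.

\abs{\bf c)} If all these modules are simple, then $X$ induces a Morita
equivalence.}

\abs
We use this in the following standard form.

\Abs{Lemma.}\label{crit}
{\it Let $A$ and $A'$ have a common defect group $P\neq1$. Let $P\le H\le G$ and
$P\le H'\le G'$ with $3\nmid[H':P]$, and let $B$ and $B'$ be blocks of $kH$ and
$kH'$. Let $M$ be a direct summand of the $kG$-$kH$-bimodule $kG$ inducing a
stable equivalence of Morita type between $A$ and $B$, and let $M'\mid kG'$ do
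the same for $A'$ and $B'$. Suppose that $\theta\colon B\to B'$ is an algebra
isomorphism such that

\abs{\bf a)} $\theta(u1_B)=u1_{B'}$ for all $u\in P$, and

\abs{\bf b)} for every simple $A$-module $S$ there is a simple $A'$-module $T$
such that $S\otimes_AM$, made into a $B'$-module by $\theta$, is isomorphic to
$T\otimes_{A'}M'$.

\abs Then $A$ and $A'$ are Puig equivalent.}

\abs{\bf Proof.}
View $M$ as an $A$-$B'$-bimodule by means of $\theta$. Then
$Y:=M\otimes_{B'}M'^\vee$ induces a stable equivalence of Morita type between
$A$ and $A'$. Let $X\mid Y$ be as in \ref{lin}. For $S$ and $T$ as in b) we have
$$ S\otimes_AX\;\big|\;S\otimes_AY\cong T\otimes_{A'}M'\otimes_{B'}M'^\vee
   \cong T\oplus(\text{projective}). $$
Thus $S\otimes_AX\cong T$ by \ref{lin}b), and $X$ induces a Morita equivalence
by \ref{lin}c).

\abs
The natural epimorphism $M\otimes_{kP}M'^\vee\to Y$ is split by the bimodule map
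$$ m\otimes m'\;\mapsto\;\frac1{[H':P]}\sum_{h\in P\backslash H'}mh^{-1}\otimes hm'. $$
By a), the passage from $B$ to $B'$ has not changed the action of $P$ on $M$, so
$M\mid kG$ as $kG$-$kP$-bimodules. Also $M'^\vee\mid(kG')^\vee\cong kG'$ as
$kP$-$kG'$-bimodules. Hence
$X\mid Y\mid M\otimes_{kP}M'^\vee\mid kG\otimes_{kP}kG'$. \qed

\section{The setting}\label{setting}

\Abs{The local group.}\label{local}
Let $P\cong C_3\times C_3$, let $D\le\Aut(P)=\GL_2(3)$ be non-abelian of order
$8$, and let $L:=P{:}D$. The simple $kL$-modules are those of $kD$, namely four
linear modules and one module $W$ of dimension $2$. A Sylow $2$-subgroup of
$\GL_2(3)$ is semidihedral of order $16$, and so has just one subgroup
isomorphic to $D_8$. Therefore all dihedral choices of $D$ are conjugate, and
give isomorphic groups $L$.

\abs
The uniqueness statement in the next lemma is known from
\cite[Lemma 4.6(iii)]{KKW}.

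\Abs{Lemma.}\label{uni}
{\it Suppose that $U=[\lambda/W/\lambda]$ is a uniserial $kL$-module, with
$\lambda$ linear. Then $U$ is determined by $\lambda$ up to isomorphism.
Moreover, $D\not\le\SL_2(3)$, and $D$ is dihedral.}

\abs{\bf Proof.}
After tensoring with $\lambda^{-1}$ we may assume that $\lambda$ is the trivial
module $k$. Its projective cover is $kP$, with $P$ acting by multiplication and
$D$ by conjugation. The radical series of this module consists of the powers of
the augmentation ideal $J$. The non-abelian group $D$ acts faithfully on
$J/J^2\cong k\otimes_{\mathbb F_3}P$, so $J/J^2\cong W$. Hence $U\cong kP/I$ for
a submodule $I$ with $J^3\subseteq I\subset J^2$ and $J^2/I\cong k$.

\abs
Multiplication in the commutative algebra $kP$ gives epimorphisms
$$ W\otimes_kW\longrightarrow J^2/J^3\longrightarrow J^2/I\cong k. $$
Their composite is a non-zero $D$-invariant symmetric bilinear form on $W$, and
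its kernel determines $I$. By Schur's Lemma, a non-zero invariant bilinear form
on $W$ is unique up to a scalar. This proves that $I$ is unique. It also shows
that the determinant form on $W$, being alternating, is not invariant. So
$D\not\le\SL_2(3)$. As the irreducible representation of degree $2$ of $Q_8$ has
determinant $1$, the group $D$ is dihedral. \qed

\Abs{The group $\fA_8$.}\label{a8}
From now on $A$ and $A'$ are the blocks of Theorem \ref{main}. Let $G':=\fA_8$,
let $P'$ be a Sylow $3$-subgroup, and let $H':=N_{G'}(P')\cong P'{:}D_8$. This
is the group of \ref{local} with $D$ dihedral, and $B':=kH'$ is a block. Its
simple modules are denoted $1a,1b,1c,1d,2$, where $1a$ is trivial and $1b$ has
kernel $P'{:}4$. The simple $A'$-modules are denoted by their dimensions. We
quote:

\abs{\bf a)} \cite[Lemmas 2.4 and 6.5(iii)]{KKW}
{\it An indecomposable direct summand $M'$ of the $kG'$-$kH'$-bimodule
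$1_{A'}kG'$ induces a stable equivalence of Morita type between $A'$ and $B'$.}

\abs{\bf b)} \cite[Example 4.3]{Oku}
{\it With $1c$ and $1d$ suitably labelled, the Green correspondents $f'(T)$ in
$H'$ of the five simple $A'$-modules $T$ are}
$$ \begin{array}{c|ccccc}
T & 1 & 7 & 28 & 35 & 13\\ \hline
f'(T) & 1a & 1b & 1c & 2 & [1d/2/1d]
\end{array} $$
Here $f'(T)\cong T\otimes_{A'}M'$. Indeed, $T$ has vertex $P'$ because
$3\nmid\dim T$. The module $V:=T\otimes_{A'}M'$ is a summand of $\Res_{H'}(T)$,
is indecomposable by \ref{lin}b), and has vertex $P'$ because
$T\mid V\otimes_{B'}M'^\vee\mid\Ind^{G'}(V)$.

\Abs{The group $J_4$.}\label{j4}
Let $G:=J_4$. Its Sylow $3$-subgroups are non-abelian of order $27$, and all its
elements of order $3$ are conjugate \cite{Atlas}. Let $(P,e)$ be a maximal
Brauer pair of $A$, so that $P\cong C_3\times C_3$ and $e$ is a block idempotent
of $kC_G(P)$. Put $H:=N_G(P,e)$ and $B:=kHe$, a block of $kH$. We quote:

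\abs{\bf a)} \cite[Lemmas 2.4 and 6.3(i)]{KKW}
{\it An indecomposable direct summand $M$ of the $kG$-$kH$-bimodule $1_AkGe$
induces a stable equivalence of Morita type between $A$ and $B$.}

\abs{\bf b)} \cite[Lemmas 6.7--6.10]{KKW}
{\it The simple $B$-modules are four linear modules $\alpha,\beta,\gamma,\delta$
and a module $2$ of dimension two, and they can be labelled so that the five
simple $A$-modules $S$ have the images}
$$ \begin{array}{c|ccccc}
S & S_1 & S_3 & S_2 & S_4 & S_5\\ \hline
S\otimes_AM & \alpha & \beta & \gamma & 2 & [\delta/2/\delta]
\end{array} $$
Nothing is assumed about how $\alpha,\beta,\gamma,\delta$ are related to
$1a,1b,1c,1d$.

\section{The twist}\label{twist}

\Abs{An isomorphism between $B$ and $B'$.}\label{theta}
A non-abelian group of order $27$ has no central subgroup of order $9$, so $P$
is a central Sylow $3$-subgroup of $C_G(P)$. Thus $C_G(P)=P\times E$ for a
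$3'$-group $E$, which is normal in $H$, and $e$ is a block idempotent of $kE$.
The inertial quotient $D:=H/C_G(P)\le\Aut(P)$ is a $3'$-group, hence
$H/E\cong P{:}D$.

\abs
The matrix algebra $kEe$ has the one-dimensional module $\Res_E(\delta)$.
Therefore $kEe=ke$ and $\dim B=[H:E]$. The algebra epimorphism
$$ kH\to k[H/E],\qquad h\mapsto\delta(h)\cdot hE, $$
sends $e$ to $1$, so by dimension it restricts to an isomorphism
$B\cong k[H/E]$. This isomorphism turns a $B$-module $V$ into
$V\otimes_k\delta^{-1}$.

\abs
By \ref{j4}b), the group $P{:}D$ thus has simple modules of dimensions
$1,1,1,1,2$, and a uniserial module $[k/2/k]$. So $D$ is non-abelian of order
$8$, and is dihedral by \ref{uni}. By \ref{local} there is an epimorphism
$\pi\colon H\to H'$ with kernel $E$. Choose any such $\pi$. It maps $P$
isomorphically onto $P'$, and we identify these groups accordingly. Composing
$B\cong k[H/E]\cong kH'$ with the automorphism $x\mapsto 1d(x)^{-1}x$ of $kH'$,
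where $x\in H'$, we obtain an algebra isomorphism
$$ \theta\colon B\to B',\qquad
   he\mapsto\delta(h)\cdot 1d(\pi(h))^{-1}\cdot\pi(h). $$
It turns $\delta$ into $1d$. Since linear characters are trivial on $P$, it
satisfies $\theta(ue)=u$ for all $u\in P$.

\Abs{Equivalence between $A$ and $A'$.}\label{equiv}
As $\theta$ turns $\delta$ into $1d$, it turns the remaining simple modules
$\alpha,\beta,\gamma,2$ into $1a,1b,1c,2$, in some order. It turns
$S_5\otimes_AM=[\delta/2/\delta]$ into a uniserial module $[1d/2/1d]$, which is
isomorphic to $13\otimes_{A'}M'$ by \ref{uni}. A comparison of the tables in
\ref{a8} and \ref{j4} shows that the hypotheses of \ref{crit} hold. Hence $A$
and $A'$ are Puig equivalent, with $P$ and $P'$ identified by $\pi$.

\Abs{Conclusion.}\label{concl}
It remains to allow an arbitrary identification. For this we show that $N_G(P)$
induces all of $\Aut(P)$, a fact stated in \cite[Section 3]{KW} and checked by
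machine in \cite{KMN}.

\abs
Let $Q<P$ have order $3$. Then $Q$ is conjugate to the centre of a Sylow
$3$-subgroup of $G$, so a Sylow $3$-subgroup $R$ of $C_G(Q)$ containing $P$ is
non-abelian of order $27$. It normalises $P$ without centralising it, and so
induces on $P$ the group of transvections fixing $Q$. The groups obtained from
two different subgroups $Q$ generate $\SL_2(3)$. Since $D\not\le\SL_2(3)$ by
\ref{uni}, the group $N_G(P)$ induces $\GL_2(3)$.

\abs
Consequently the subgroups $\{(u,\varphi(u));\,u\in P\}$, for all isomorphisms
$\varphi\colon P\to P'$, are conjugate in $G\times G'$. So, up to isomorphism,
the bimodule $kG\otimes_{kP}kG'$ does not depend on the identification, and the
equivalence in \ref{equiv} is a Puig equivalence for all of them. This includes
the identification used in \cite{KMN}, which comes from an embedding
$\fA_8<J_4$. Theorem \ref{main} is proved. \qed

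\Abs{Remark: the simple modules.}
The equivalence of \cite{KMN} sends $S_1,S_3,S_2,S_4,S_5$ to $1,7,28,35,13$, in
this order. This bijection can be recovered as well, from one more fact which is
also used there: by \cite[Lemmas 6.8 and 6.10]{KKW}, the character
$\beta\alpha^{-1}$ of $H/E\cong H'$ is $1b$.

\abs
The linear characters of $H'$ form a four-group, so $\gamma\delta^{-1}=1b$ and
$\{\alpha\delta^{-1},\beta\delta^{-1}\}=\{1c,1d\}$. Hence our equivalence sends
$S_2,S_4,S_5$ to $28,35,13$. It sends $(S_1,S_3)$ to $(1,7)$ if
$\alpha\delta^{-1}=1d$, and to $(7,1)$ otherwise. Now an element of order $8$ in
$\GL_2(3)$ normalising $D_8$ interchanges its two four-subgroups, and so induces
an automorphism $\omega$ of $H'$ interchanging $1c$ and $1d$. We are free to
replace $\pi$ by $\omega\circ\pi$ in \ref{theta}, and this exchanges the two
cases. By \ref{concl}, both bijections are therefore realised by Puig
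equivalences.

\end{document}
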